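\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\triv}{\mathrm{triv}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
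\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{On higher Bogomolov multipliers in the $\K$-theory of group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend to higher $\K$-groups Oliver's description of $\SK_1$ of a $p$-adic
group ring as the dual of the Bogomolov multiplier. For any finite group, the
classes of degree at most $2p-4$ which die in an unramified extension are
computed by explicit quotients of the homology of centralizers, whose duals
consist of unramified cohomology classes. As an application, we determine for
odd $p$ when $\K_2^c(\ZZ_p[G])$ is isomorphic to $\HC_1(\ZZ_p[G])$, as Oliver
proved it is for abelian $p$-groups. The isomorphism can fail even when
$\SK_1$ vanishes. We also obtain results in all degrees for modular group
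algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Logarithms and multipliers}
Let $G$ be a finite group and let $R=W(k)$ be the ring of Witt vectors of a
finite field of characteristic $p$. The group $\K_1(R[G])$ is usually studied
in two parts: the kernel $\SK_1(R[G])$ of the map to $\K_1(R[1/p][G])$, and
the quotient by this kernel. The first is computed by group homology. The
second is compared with cyclic homology by an integral logarithm.

\begin{theorem}[Oliver \cite{Ol80,Ol88}, Taylor \cite{Taylor}]\label{thm:classical}
Let $G$ be a finite $p$-group, with $p$ odd.
\begin{enumerate}
\item[(1)] $\SK_1(R[G])$ is isomorphic to the quotient of $H_2(G;\ZZ)$ by the
subgroup generated by the classes of commuting pairs.
\item[(2)] There is an exact sequence
\[0\to G^{\mathrm{ab}}\to\K_1(R[G];\ZZ_p)/\SK_1(R[G])\to\HC_0(R[G])\to
G^{\mathrm{ab}}\to0.\]
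\item[(3)] The functor $R\mapsto\K_1(R[G])/\SK_1(R[G])$ satisfies Galois
descent.
\end{enumerate}
\end{theorem}

The group in (1) is dual to the \emph{Bogomolov multiplier} of $G$, which is
the unramified Brauer group of the field of invariants of a faithful complex
representation \cite{Bog}; see \cite{GJJ} for this coincidence. The main
purpose of this paper is to address the following problem.

\begin{question}\label{q:higher}
What is the form of Theorem~\ref{thm:classical} for higher $\K$-groups? In
particular, does unramified cohomology of higher degree appear in them?
\end{question}

For $g\in G$, let $Z(g)$ be the centralizer. The central element $g$ defines
a circle action on $BZ(g)$, with a Gysin map
$\tau\colon H_{n-1}(BZ(g)_{hS^1})\to H_n(Z(g))$. We define the \emph{higher
Bogomolov multipliers} of $G$, in homological form, by
\[M_n(G)=\coker\Bigl(\bigoplus_{g\in G}H_{n-1}(BZ(g)_{hS^1};\ZZ_p)\to
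H_n(G;\ZZ_p)\Bigr),\qquad n\geq1.\]
Informally, one divides by the cycles which are circle bundles. The group
$M_2(G)$ is the one in Theorem~\ref{thm:classical}(1), and the dual of
$M_n(G)$ consists of unramified classes (Proposition~\ref{prop:unramified}).

The Gysin maps assemble to the Connes operator
$\tau\colon\HC_{n-1}(R[G])\to\HH_n(R[G])$. Let $\Phi$ be the endomorphism of
$\HH_n(R[G])$ induced by $g\mapsto g^p$ and the Frobenius of $R$. We set
\[M_n(G;R)=\Bigl(\bigoplus_{[s]}M_n(Z(s))\otimes_{\ZZ_p}R\Bigr)_{\Phi},\]
where $[s]$ runs over the conjugacy classes of elements of order prime to $p$,
and $\Phi$ carries the summand of $s$ to that of $s^p$. If $G$ is a $p$-group,
the trace $R\to\ZZ_p$ identifies $M_n(G;R)$ with $M_n(G)$.

\begin{mainthm}\label{thm:A}
Let $G$ be any finite group and let $1\leq n\leq2p-4$. There is an exact
sequence, natural in $G$ and $R$,
\[0\to M_{n+1}(G;R)\to\K_n(R[G];\ZZ_p)\to\HH_n\oplus\HC_{n-1}
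\xrightarrow{\Delta_n}\HH_n\to M_n(G;R)\to0.\]
Here $\HH$ and $\HC$ are evaluated on $R[G]$, and
$\Delta_n(y,x)=(1-\Phi)y-\tau x$.
\end{mainthm}

\begin{maincor}\label{cor:B}
In this range, $M_{n+1}(G;R)$ is exactly the subgroup of $\K_n(R[G];\ZZ_p)$
of classes which die in some finite unramified extension of $R$. The quotient
of $\K_n(R[G];\ZZ_p)$ by this subgroup satisfies Galois descent in $R$.
\end{maincor}

The homotopy-theoretic input for Theorem~\ref{thm:A} is the calculation by
B\"okstedt--Hsiang--Madsen \cite{BHM} of the topological cyclic homology of a
spherical group ring. Our contribution is to identify the resulting error
terms and to show that they are nonzero. The range of degrees is sharp
(Remark~\ref{rem:sharp}).

\subsection{$\K_2$ and cyclic homology}
Our main application concerns the continuous $\K$-group
$\K_2^c(R[G])=\varprojlim_m\K_2(R[G]/p^m)$, which agrees with
$\K_2(R[G];\ZZ_p)$.

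\begin{theorem}[Oliver \cite{Ol87}]\label{thm:oliverK2}
If $G$ is a finite abelian $p$-group, with $p$ odd, then
$\K_2^c(\ZZ_p[G])\cong\HC_1(\ZZ_p[G])$.
\end{theorem}

For nonabelian $G$, the relation between these two groups underlies Oliver's
calculation of $\SK_1(\ZZ[G])$, but he left the description of $\K_2^c$
itself conjectural; see \cite[Ch.~9]{Ol88}. In its most direct form, the
problem is the following.

\begin{question}\label{q:K2}
Does Theorem~\ref{thm:oliverK2} hold for all finite groups? Does it hold at
least when $\SK_1(\ZZ_p[G])=0$?
\end{question}

Both answers are negative, and the discrepancy can be computed exactly.

\begin{mainthm}\label{thm:C}
Let $G$ be any finite group and let $n$ be even, with $2\leq n\leq2p-4$. Then
\[|\K_n(R[G];\ZZ_p)|=|\HC_{n-1}(R[G])|\cdot|M_n(G;R)|\cdot|M_{n+1}(G;R)|.\]
The abelian groups $\K_n(R[G];\ZZ_p)$ and $\HC_{n-1}(R[G])$ are isomorphic if
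and only if $M_{n+1}(G;R)=0$ and $\Delta_n$ is split surjective.
\end{mainthm}

This applies to $\K_2$ at every odd prime. Thus every $p$-group with nonzero
$\SK_1$ is a counterexample to the first part of Question~\ref{q:K2}. For the
second part, we adapt Peyre's construction of unramified classes in degree
three \cite{Peyre}.

\begin{mainthm}\label{thm:D}
Let $p$ be odd. Let $G$ be the largest group of exponent $p$ and nilpotency
class two with generators $x_i,y_i$, for $i\in\ZZ/3$, subject to
\[[x_i,x_{i+1}]=[x_i,y_iy_{i+1}]=[x_ix_{i+1},y_i]=1.\]
Then $|G|=p^{12}$, $M_2(G)=0$ and $M_3(G)\neq0$. Consequently, for every $R$,
\[\SK_1(R[G])=0\qquad\text{and}\qquad|\K_2^c(R[G])|>|\HC_1(R[G])|.\]
\end{mainthm}

We have not compared the map $\K_2\to\HC_1$ of Theorem~\ref{thm:A} with
Oliver's explicit logarithm. Theorems~\ref{thm:C} and~\ref{thm:D} concern
abstract isomorphisms, so they do not depend on such a comparison.

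\subsection{Modular group algebras}
For a finite $p$-group $G$ with $c$ conjugacy classes,
Garc\'ia-Rodr\'iguez--Jaikin-Zapirain--Jezernik \cite{GJJ} showed that the
$p$-part of $\K_1(k[G])$ has order $|k|^{c-1}|M_2(G)|$, and that $M_2(G)$ is
the kernel of $\K_1(k[G])\to\K_1(\bar k[G])$. The higher $\K$-groups of $k[G]$
have been computed for several families of groups; see \cite{Vogeli,Moselle},
and \cite{LRRV} for assembly maps in topological cyclic homology. The next
result extends the theorem of \cite{GJJ} to all degrees, at every prime.

\begin{mainthm}\label{thm:E}
Let $G$ be a finite $p$-group. For $n\geq1$ there are integers $e_n\geq0$ and
quotients $C_n(G)$ of $M_n(G)$ such that, for every finite field $k$ of
characteristic $p$,
\begin{gather*}
\ker\bigl(\K_n(k[G])_{(p)}\to\K_n(\bar k[G])_{(p)}\bigr)\cong C_{n+1}(G),\\
|\K_n(k[G])_{(p)}|=|k|^{e_n}\cdot|C_n(G)|\cdot|C_{n+1}(G)|.
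\end{gather*}
\end{mainthm}

In particular, the groups $C_n(G)$ depend only on the ring $\FF_p[G]$. We do
not determine the kernel of $M_n(G)\to C_n(G)$. We do show that, at odd
primes, nonzero classes of this kind exist in every degree.

\begin{mainthm}\label{thm:F}
Let $p$ be odd and let $n\geq1$. There is a finite $p$-group $G$ and a class
in $\K_n(\ZZ_p[G];\ZZ_p)$ which is nonzero in $\K_n(\FF_p[G];\ZZ_p)$, but
which dies in $\K_n(W(k)[G];\ZZ_p)$ for some finite field $k$. Hence
$\K_n(\FF_p[G])\to\K_n(\bar\FF_p[G])$ is not injective, and
$M_{n+1}(G)\neq0$.
\end{mainthm}

\subsection*{Notation}
The letters $k,k'$ denote finite fields of characteristic $p$, and $R=W(k)$,
$R'=W(k')$. We write $F$ for the Frobenius of $R$. If $\phi$ is an
endomorphism of an abelian group $N$, then $N_\phi=N/(1-\phi)N$. Homology of
spaces and groups has coefficients in $\ZZ_p$ unless others are indicated.
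Hochschild and cyclic homology of $R[G]$ are taken over $R$. The spectra
$\THH$ and $\TC$ are always $p$-completed, cyclotomic spectra are $p$-typical,
and $\K(-;\ZZ_p)$ is the $p$-completion of $\K$-theory.

\section{Higher Bogomolov multipliers}

\subsection{Background}
The free loop space $LBG$ is the homotopy quotient of $G$ by conjugation. The
component of $g$ is equivalent to $BZ(g)$ by evaluation at the base point. We
write $B_gZ(g)$ for this component with its circle action. There are natural
identifications \cite[Ch.~7]{Loday}
\[\HH_n(R[G])=H_n(LBG)\otimes_{\ZZ_p}R,\qquad
\HC_n(R[G])=H_n(LBG_{hS^1})\otimes_{\ZZ_p}R.\]
For any space $Y$ with a circle action, the Gysin map $\tau$ is induced by the
transfer $\Sigma\Sigma^\infty_+Y_{hS^1}\to\Sigma^\infty_+Y$, and it fits into
an exact sequence
\[H_{n-1}(Y_{hS^1})\xrightarrow{\tau}H_n(Y)\to H_n(Y_{hS^1}).\]
The composite of $H_{n-1}(Y)\to H_{n-1}(Y_{hS^1})$ with $\tau$ is, up to sign,
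the action of the fundamental class of the circle.

Let $\psi\colon LBG\to LBG$ be precomposition with the $p$-fold cover of the
circle. It is induced by the map of $G$-sets $g\mapsto g^p$, and
$\Phi=\psi_*\otimes F$.

\begin{definition}[Circle classes]
If $g$ is a central element of a finite group $Z$, let
$N_n(Z,g)\subseteq H_n(Z)$ be the image of $\tau$ for the space $B_gZ$. Thus
$M_n(G)$ is the quotient of $H_n(G)$ by the images of the $N_n(Z(g),g)$. Both
constructions are functorial for homomorphisms.
\end{definition}

\begin{example}\label{ex:low}
The group $N_n(Z,g)$ contains the Pontryagin product $[g]\times z$ for every
$z\in H_{n-1}(Z)$. For $n\leq2$ it contains nothing else, because
$H_{n-1}(Z)\to H_{n-1}((B_gZ)_{hS^1})$ is then surjective. So $M_1(G)=0$, and
$M_2(G)$ is the quotient of $H_2(G)$ by the classes of commuting pairs.
\end{example}

The next observation explains the terminology. It is not used in the proofs
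of the main theorems. The argument is that of Bogomolov \cite{Bog} and Peyre
\cite{Peyre} in degrees two and three.

\begin{proposition}\label{prop:unramified}
Let $E$ be a faithful complex representation of $G$, and let $L=\CC(E)^G$.
If $\theta\in H^n(G;\QQ_p/\ZZ_p)$ factors through $M_n(G)$, then its image in
$H^n(L,\QQ_p/\ZZ_p)$ has zero residue at every discrete valuation of $L$ which
is trivial on $\CC$.
\end{proposition}

\begin{proof}
The completion of $L$ has the form $\kappa((t))$, and its absolute Galois
group is $\Gal_\kappa\times\widehat\ZZ$. Let $g\in G$ be the image of
$1\in\widehat\ZZ$. The homomorphism to $G$ factors through
$Z(g)\times\widehat\ZZ$. The residue is therefore pulled back from the
K\"unneth component of $\theta$ in $H^{n-1}(Z(g);\QQ_p/\ZZ_p)$. This component
is $z\mapsto\pm\theta([g]\times z)$, which vanishes by Example~\ref{ex:low}.
\end{proof}

\subsection{Frobenius coinvariants}
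We now compute the cokernel of $\Delta_n$. This is valid for all $n\geq1$ and
all $p$.

\begin{lemma}\label{lem:speed}
If $g\in Z$ is central and $m\geq1$ is prime to $p$, then
$N_n(Z,g^m)=N_n(Z,g)$. In particular, $N_n(Z,g)=N_n(Z,u)$, where $u$ is the
$p$-part of $g$.
\end{lemma}

\begin{proof}
Precomposition with the $m$-fold cover is an equivalence $B_gZ\to B_{g^m}Z$
over $BZ$. It is equivariant when the circle acts on the source through the
$m$th power map. We obtain a map $(B_{g^m}Z)_{hS^1}\to(B_gZ)_{hS^1}$ under
$BZ$, with fiber $B\mu_m$. It is an isomorphism on $\ZZ_p$-homology, so the
two maps out of $H_n(Z)$ have the same kernel. Finally, $u=g^m$ for some $m$
prime to $p$.
\end{proof}

\begin{proposition}\label{prop:coker}
There is a natural isomorphism $\coker(\Delta_n)\cong M_n(G;R)$.
\end{proposition}

\begin{proof}
Let $r\colon G\to G$ send an element to its prime-to-$p$ part. This is an
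idempotent map of $G$-sets which commutes with $\psi$, and
$\psi^ar=\psi^a$ for $a\gg0$. Hence $r_*$ is a projector on $\HH_n(R[G])$
which commutes with $\Phi$. Its image is
\[H=\bigoplus_{[s]}H_n(Z(s))\otimes R,\]
and $\Phi$ is nilpotent on its kernel. It follows that
$\coker(\Delta_n)=H/\bigl((1-\Phi)H+r_*\im\tau\bigr)$.

The elements with prime-to-$p$ part $s$ are the products $su$, where $u$ is a
$p$-element of $Z(s)$. The group $Z(su)$ is the centralizer of $u$ in $Z(s)$.
By Lemma~\ref{lem:speed}, $r_*\im\tau$ is the direct sum over $[s]$ of the
$R$-submodules generated by the images of the groups $N_n(Z(su),u)$. These
are the relations defining $M_n(Z(s))$ which come from $p$-elements.

The other elements of $Z(s)$ give no further relations. Indeed, if
$h\in Z(s)$ has $p$-part $u$, then
$N_n(Z(s)\cap Z(h),h)=N_n(Z(s)\cap Z(h),u)$ maps into $N_n(Z(su),u)$. Thus
$H/r_*\im\tau=\bigoplus_{[s]}M_n(Z(s))\otimes R$. Since $Z(s^p)=Z(s)$, the map
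$\Phi$ descends to this quotient, and the result follows.
\end{proof}

\begin{lemma}\label{lem:die}
Let $N$ be a finite $\ZZ_p$-module with an automorphism $\psi$, and put
$\Phi=\psi\otimes F$. For every $R$ there is an extension $R\subseteq R'$ such
that $(N\otimes R)_\Phi\to(N\otimes R')_\Phi$ is zero.
\end{lemma}

\begin{proof}
Choose $a\geq1$ with $\psi^a=1$ on $N$ and $F^a=1$ on $R$. Let $R'$ have
degree $b=a|N|$ over $\ZZ_p$. The operator $\sum_{i=0}^{b-1}\Phi^i$
annihilates $N\otimes R$. By the normal basis theorem, $N\otimes R'$ is an
induced module for the action of $\ZZ/b$ generated by $\Phi$. So the kernel of
this operator on $N\otimes R'$ is the image of $1-\Phi$.
\end{proof}

\section{The exact sequence}

\subsection{Background}
We use the description of cyclotomic spectra given by Nikolaus--Scholze
\cite{NS}. A \emph{Frobenius lift} on a cyclotomic spectrum $X$ is an
$S^1$-equivariant factorization of its Frobenius through
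$X^{hC_p}\to X^{tC_p}$. Composing with $X^{hC_p}\to X$ gives an endomorphism
$\Psi$ of $X$.

\begin{theorem}[{\cite{BHM}, in the form of \cite[Prop.~IV.3.4]{NS}}]
\label{thm:square}
Let $X$ be a $p$-complete, bounded below cyclotomic spectrum with a Frobenius
lift. There is a natural pullback square
\[\xymatrix{
\TC(X)\ar[r]\ar[d]&(\Sigma X_{hS^1})^\wedge_p\ar[d]^{\tau}\\
X\ar[r]^{1-\Psi}&X,}\]
in which $\tau$ is the transfer.
\end{theorem}

The cyclotomic spectrum $\THH(\Sph[G])$ is the completion of
$\Sigma^\infty_+LBG$. It has a Frobenius lift with $\Psi=\psi$, which comes
from a map of spaces $LBG\to LBG^{hC_p}$ \cite[Sec.~IV.3]{NS}.

For a spectrum $A$ with an endomorphism $\phi$, we write $A^\phi$ for the
cyclotomic spectrum with trivial circle action and Frobenius
$A\xrightarrow{\phi}A\to A^{hC_p}\to A^{tC_p}$. We put
$A^\triv=A^{\mathrm{id}}$. We shall use the following facts.

\begin{enumerate}
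\item[(T1)] If $A$ is an $R$-algebra which is finitely generated as a module,
then $\K_n(A;\ZZ_p)\cong\TC_n(A)$ for $n\geq0$, and these groups agree with
$p$-adic continuous $\K$-theory. Moreover, $\TC(k)$ has only the homotopy
groups $\TC_0(k)=\ZZ_p$ and $\TC_{-1}(k)=R_F$ \cite{HM}.
\item[(T2)] If a map of connective ring spectra has $m$-connective fiber, with
$m\geq1$, then the induced map on $\TC$ has $(m+1)$-connective fiber. This is
Waldhausen's estimate for $\K$-theory \cite{Wald}, combined with the
Dundas--Goodwillie--McCarthy theorem \cite{DGM}.
\item[(T3)] If $X$ is a connective cyclotomic spectrum, then $\TC(X)$ is
$(-1)$-connective, and $\TC(X\otimes Y^\triv)\simeq\TC(X)\otimes Y$ for every
bounded below spectrum $Y$ of finite type \cite[Sec.~2.1]{AMMN}. In
particular, a map of connective cyclotomic spectra which is onto on $\pi_0$ is
onto on $\TC_{-1}$.
\item[(T4)] There is a map of cyclotomic spectra $\ZZ_p^\triv\to\THH(\FF_p)$
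which is onto on $\pi_0$; see \cite[Sec.~IV.4]{NS} and
\cite[Sec.~2.1]{AMMN}.
\end{enumerate}

\begin{construction}[Unramified coefficients]\label{cons:SR}
Let $\Sph_R$ be the finite \'etale algebra over the $p$-complete sphere with
$\pi_0\Sph_R=R$. As a spectrum it is a finite sum of $p$-complete spheres. The
equivariant map $\THH(\Sph_R)\to\Sph_R$ is an equivalence, since on
$\FF_p$-homology it is $\HH(k/\FF_p)\to k$.

By the Segal conjecture for $C_p$, the map $\Sph_R\to\Sph_R^{tC_p}$ is an
equivalence. The cyclotomic Frobenius therefore defines a natural ring
endomorphism of $\Sph_R$. On $\pi_0$ it lifts the $p$th power map of $k$
\cite[Secs.~IV.1--IV.2]{NS}, so we denote it by $F$. Thus
$\THH(\Sph_R)\simeq\Sph_R^F$, and
\[\THH(\Sph_R[G])\simeq\Sph_R^F\otimes\Sigma^\infty_+LBG\]
has a natural Frobenius lift with $\Psi=F\otimes\psi$.
\end{construction}

\subsection{Group rings over $R$; proof of Theorem~\ref{thm:A}}
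Let $p$ be odd. The first nonzero homotopy group of the $p$-complete sphere in
positive degree is $\pi_{2p-3}=\ZZ/p$, generated by $\alpha_1$. Hence, for a
space $Y$ of finite type, the Hurewicz map
\[\pi_j(\Sph_R\otimes\Sigma^\infty_+Y)\to H_j(Y)\otimes R\]
is an isomorphism for $j\leq2p-4$. For $j=2p-3$ it is onto, with kernel
$\alpha_1\cdot\pi_0$. The next lemma disposes of this kernel. It is what
allows us to treat $\K_2$ at the prime $3$.

\begin{lemma}\label{lem:alpha}
For $X=\THH(\Sph_R[G])$, the subgroup $\alpha_1\cdot\pi_0X$ of $\pi_{2p-3}X$
is contained in $\im(1-\Psi)+\im\tau$.
\end{lemma}

\begin{proof}
Modulo the image of $1-\Psi$, we may replace an element of $\pi_0X$ by its
image under a high power of $\Psi$. So it suffices to treat classes supported
on the component of an element $s$ of order prime to $p$. These come from
$Y=B_s\langle s\rangle$, and the equivariant map $\Sigma^\infty_+Y\to\Sph$ is
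a $p$-adic equivalence.

Since $\tau$ is natural and $\Sph_R$-linear, it remains to see that the
transfer $\Sigma\Sigma^\infty_+\CC P^\infty\to\Sph$ hits $\alpha_1$. Its
cofiber is the Thom spectrum $\Sigma^2\CC P^\infty_{-1}$. In the cohomology of
$\CC P^\infty_{-1}$ one has $P^1(c^{-1})=-c^{p-2}\neq0$, where $c$ is the first
Chern class. Therefore $\alpha_1$ on the bottom cell vanishes in the cofiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The range is empty for $p=2$, so $p$ is odd. The fiber of
$\Sph_R[G]\to R[G]$ is $(2p-3)$-connective. By (T1) and (T2), we have
$\K_n(R[G];\ZZ_p)\cong\TC_n(X)$, where $X=\THH(\Sph_R[G])$. For each $j$,
consider
\[\widetilde\Delta_j=(1-\Psi,-\tau)\colon
\pi_jX\oplus\pi_{j-1}(X_{hS^1})\to\pi_jX.\]
No completion is needed here, since $LBG_{hS^1}$ has finite type. The
Mayer--Vietoris sequence of Theorem~\ref{thm:square} gives
\[0\to\coker\widetilde\Delta_{n+1}\to\TC_n(X)\to\ker\widetilde\Delta_n\to0.\]
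For $j\leq2p-4$, the Hurewicz map identifies $\widetilde\Delta_j$ with
$\Delta_j$. For $j=2p-3$, it is onto on sources and targets, and by
Lemma~\ref{lem:alpha} its kernel on the target lies in the image of
$\widetilde\Delta_j$. So it still identifies the cokernels. We obtain
\begin{equation}\label{eq:ses}
0\to\coker\Delta_{n+1}\to\K_n(R[G];\ZZ_p)\to\ker\Delta_n\to0,
\end{equation}
and Proposition~\ref{prop:coker} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
For a $\ZZ_p$-module $N$ and an extension $R\subseteq R'$, the normal basis
theorem gives $N\otimes R=(N\otimes R')^{\Gal(k'/k)}$. Thus the source and
target of $\Delta_n$ satisfy Galois descent, and so does its kernel. By
\eqref{eq:ses}, a class which dies over some $R'$ lies in $M_{n+1}(G;R)$. The
converse is Lemma~\ref{lem:die}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Each component of $LBG$ has the rational homology of a point, and each
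component of $LBG_{hS^1}$ has that of $BS^1$. So $\HH_n$ and $\HC_{n-1}$ are
finite, and the formula for the order follows from Theorem~\ref{thm:A}.

Write $K=\K_n(R[G];\ZZ_p)$ and $H=\HH_n$. Suppose that $K\cong\HC_{n-1}$. Then
both multipliers vanish, and we have an exact sequence
\begin{equation}\label{eq:short}
0\to K\to H\oplus\HC_{n-1}\xrightarrow{\Delta_n}H\to0
\end{equation}
whose middle term is isomorphic to $H\oplus K$. Apply $\mathrm{Hom}(H,-)$ and
compare orders. We find that $\mathrm{Hom}(H,\Delta_n)$ is onto, so $\Delta_n$
splits.

Conversely, suppose that $M_{n+1}(G;R)=0$ and that $\Delta_n$ is split
surjective. Then \eqref{eq:short} is split exact, so
$H\oplus K\cong H\oplus\HC_{n-1}$. Cancellation for finite abelian groups
gives $K\cong\HC_{n-1}$.
\end{proof}

\begin{remark}[The range of degrees]\label{rem:sharp}
For $G=1$ and $n=2p-3$, the sequence of Theorem~\ref{thm:A} would give
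$\K_{2p-3}(\ZZ_p;\ZZ_p)\cong\ZZ_p$. But this group contains an element of
order $p$ \cite{BM}.
\end{remark}

\subsection{Group algebras over $k$; proof of Theorem~\ref{thm:E}}
In this subsection $p$ is any prime and $G$ is a $p$-group. We put
\[T=\THH(\FF_p),\qquad X=\Sigma^\infty_+LBG,\qquad
X_0=(\Sigma^\infty_+BG)^\triv,\qquad\overline X=X/X_0,\]
where $X_0\to X$ is the inclusion of the constant loops. Since
$k=\FF_p\otimes\Sph_R$, we have $\THH(k[G])\simeq T\otimes\Sph_R^F\otimes X$.

\begin{lemma}[Untwisting the Frobenius]\label{lem:untwist}
If $\phi$ is an automorphism of a spectrum $A$, there is an equivalence of
cyclotomic spectra
$A^\phi\otimes\overline X\simeq A^\triv\otimes\overline X$, natural in
$(A,\phi)$.
\end{lemma}

\begin{proof}
As a spectrum with circle action, $\overline X=\bigoplus_{j\geq1}X_j$, where
$X_j$ comes from the elements of order $p^j$. The Frobenius of
$A^\triv\otimes\overline X$ is zero on $A\otimes X_1$. For $j\geq2$ it is given
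by maps $\varphi_j\colon A\otimes X_j\to(A\otimes X_{j-1})^{tC_p}$ which are
natural in $A$. The Frobenius of $A^\phi\otimes\overline X$ has components
$\varphi_j\circ\phi$. By naturality,
$(\phi^{j-1})^{tC_p}\circ\varphi_j\circ\phi\simeq\varphi_j\circ\phi^j$. So the
automorphism which is $\phi^j$ on $A\otimes X_j$ intertwines the two Frobenius
maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
For $n\geq1$ the group $\K_n(k[G])$ is finite, and by (T1) its $p$-part is
$\TC_n(k[G])$. Put $E_n=\TC_n(T\otimes\overline X)$. Tensor
$X_0\to X\to\overline X$ with $T\otimes\Sph_R^F$ and apply $\TC$. By
Lemma~\ref{lem:untwist} and (T3), we obtain a natural exact sequence
\[\cdots\to E_{n+1}\otimes R\xrightarrow{\delta}P_n(k)\to\TC_n(k[G])\to
E_n\otimes R\xrightarrow{\delta}P_{n-1}(k)\to\cdots,\]
where $P_n(k)=\pi_n(\TC(k)\otimes\Sigma^\infty_+BG)$. All spectra and maps
here are linear over $\tau_{\geq0}\TC(\FF_p)=\ZZ_p$. The K\"unneth formula
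therefore gives a natural decomposition
\[P_n(k)=H_n(G)\oplus(H_{n+1}(G)\otimes R_F).\]
Write $\delta=(\delta',\delta'')$ accordingly. The summand $H_0(G)$ injects
into $\TC_0(k[G])$, because of the augmentation $k[G]\to k$. The exact
sequence then shows that $E_n$ is finite for $n\geq1$. We define $e_n$ by
$|E_n|=p^{e_n}$.

First, $\delta'=0$. Indeed, extensions of $k$ and the automorphism $F$ all
act as the identity on the summand $H_n(G)$. By Lemma~\ref{lem:die}, every
element of $E_{n+1}\otimes R$ lies in the image of $1-F$ after an extension.

Second, the cokernel of $\delta''$ does not depend on $k$. The trace
$R\to\ZZ_p$ is realized by a map of spectra $\Sph_R\to\Sph_{\ZZ_p}$, which is
homotopic to its composite with $F$. A choice of homotopy gives a cyclotomic
map $\Sph_R^F\to\Sph_{\ZZ_p}^\triv$, and hence a map from the exact sequence
for $k$ to that for $\FF_p$. On $E_n\otimes R$ it is induced by the trace, so
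it is onto. On $\TC_{-1}(k)\cong\ZZ_p$ it is onto by (T3), hence bijective.
Thus the cokernel of
$\delta''\colon E_n\otimes R\to H_n(G)\otimes R_F$ is $C_n(G)\otimes R_F$,
where we define
\[C_n(G)=\coker\bigl(\delta''\colon E_n\to H_n(G)\bigr)
\quad\text{for }k=\FF_p.\]

We now have exact sequences
\[0\to H_n(G)\oplus(C_{n+1}(G)\otimes R_F)\to\TC_n(k[G])\to E_n\otimes R\to
H_n(G)\to C_n(G)\to0.\]
The formula for the order follows. An extension $R\subseteq R'$ is injective
on $E_n\otimes R$ and on the first summand $H_n(G)$. Under the trace, the map
$R_F\to R'_F$ is multiplication by $[k':k]$ on $\ZZ_p$. As $\K$-theory
commutes with filtered colimits, the kernel of base change to $\bar k$ is
$C_{n+1}(G)$.

It remains to show that $C_n(G)$ is a quotient of $M_n(G)$. Apply
Theorem~\ref{thm:square} to $\ZZ_p^\triv\otimes X$, whose homotopy groups are
$\HH_*(\ZZ_p[G])$. The boundary map, followed by the map induced by (T4), is a
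homomorphism
\[b\colon\HH_n(\ZZ_p[G])\to\TC_{n-1}(\FF_p[G])\]
which factors through $\coker\Delta_n=M_n(G)$. By naturality and (T3), the
restriction of $b$ to the summand $H_n(G)$ of constant loops is induced by a
map of spectra
\[\Sigma^{-1}\ZZ_p\to\TC(\ZZ_p^\triv)\to\TC(\FF_p)
\simeq\ZZ_p\oplus\Sigma^{-1}\ZZ_p.\]
This map is onto on $\pi_{-1}$. Its first component is null, since there is no
nonzero stable operation of degree one on $\ZZ_p$-cohomology. So, up to a
unit, $b|_{H_n(G)}$ is the map $H_n(G)\to C_n(G)\subseteq\TC_{n-1}(\FF_p[G])$.
Hence this map factors through $M_n(G)$.
\end{proof}

\section{Examples}

\subsection{Groups of class two}
From now on $p$ is odd. The linear algebra in this subsection follows
\cite{Bog,Peyre}.

\begin{construction}\label{cons:group}
Let $\widetilde V$ be a finitely generated free abelian group, and let
$\widetilde S\subseteq\Lambda^2\widetilde V$ be a direct summand. Let
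$\beta\colon\Lambda^2\widetilde V\to\widetilde U$ be the quotient by
$\widetilde S$. We make $\widetilde G=\widetilde V\times\widetilde U$ into a
group by
\[(v,u)(v',u')=(v+v',\,u+u'+\beta(v\wedge v')).\]
Let $V,S,U$ be the reductions modulo $p$. The same formula defines a finite
quotient $G=V\times U$ of $\widetilde G$, with a central extension
$U\to G\xrightarrow{f}V$. The group $G$ has exponent $p$, and its commutator
pairing is $2\beta$. Therefore, if $f(g)=v$, then
\[Z(g)=f^{-1}(V_v),\qquad\text{where }V_v=\{v'\in V:v\wedge v'\in S\}.\]
We regard $\Lambda^mV^*$ as a subspace of $H^m(V;\FF_p)$ by cup products.
\end{construction}

\begin{lemma}\label{lem:lift}
Let $m\in\{2,3\}$ and $w\in\Lambda^m\widetilde V$. If $m=2$, assume that
$w\in\widetilde S$. If $m=3$, assume that the contraction $\iota_\lambda w$
lies in $\widetilde S$ for every linear form $\lambda$. Then there is a class
$\xi\in H_m(G)$ with $(f^*\theta)(\xi)=\pm2\theta(w)$ for all
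$\theta\in\Lambda^mV^*$.
\end{lemma}

\begin{proof}
Consider the integral spectral sequence of the central extension
$\widetilde G$,
\[E^2_{a,b}=\Lambda^a\widetilde V\otimes\Lambda^b\widetilde U
\ \Longrightarrow\ H_{a+b}(\widetilde G;\ZZ).\]
On the bottom row, $d^2$ is the cap product with the extension class
$2\beta$. So $d^2w=0$ by hypothesis. The only other possible differential on
$w$ is $d^3w\in E^3_{0,2}$, when $m=3$. The automorphism
$(v,u)\mapsto(-v,u)$ changes the sign of $w$ and acts trivially on
$E^3_{0,2}$, so $d^3(2w)=0$. Thus $2w$ lifts to $H_m(\widetilde G;\ZZ)$. We
take $\xi$ to be the image of a lift.
\end{proof}

\begin{lemma}\label{lem:circle}
\leavevmode
\begin{enumerate}
\item[(1)] If $S$ is spanned by elements of the form $v\wedge v'$, then
$M_2(G)=0$.
\item[(2)] Suppose that $\theta\in\Lambda^3V^*$ vanishes on $v\wedge s$ for
all $v\neq0$ and all $s\in S\cap\Lambda^2V_v$. Then
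$f^*\theta\colon H_3(G)\to\FF_p$ factors through $M_3(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the Ganea exact sequence of a central extension,
\[U\otimes G^{\mathrm{ab}}\to H_2(G)\to H_2(V)=\Lambda^2V
\xrightarrow{2\beta}U.\]
The image of the first map is generated by classes of commuting pairs. If
$v\wedge v'\in S$, then any lifts of $v$ and $v'$ commute, and their class
maps to $v\wedge v'$. This proves (1).

For (2), let $g\in G$ and $v=f(g)$. If $v=0$, then $B_gZ(g)\to BV$ is
equivariant for the trivial action on $BV$. The Gysin map of a trivial action
is zero, so $f_*N_3(Z(g),g)=0$.

If $v\neq0$, write $V_v=\langle v\rangle\oplus V'$ and put $Z'=f^{-1}(V')$.
Then $Z(g)=\langle g\rangle\times Z'$, and the circle acts only on the first
factor of $B_g\langle g\rangle\times BZ'$. The space of homotopy orbits is
$\CC P^\infty\times BZ'$, whose second homology is
$H_2(\CC P^\infty)\oplus H_2(Z')$. Hence
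\[N_3(Z(g),g)\subseteq H_3(\langle g\rangle)+[g]\times H_2(Z').\]
The form $\theta$ vanishes on the first term, since it restricts to zero on a
line. On $[g]\times z$ it takes the value $\pm\theta(v\wedge f_*z)$. By the
Ganea sequence $f_*z\in S\cap\Lambda^2V_v$, so this value is zero.
\end{proof}

\subsection{A group with trivial $\SK_1$; proof of Theorem~\ref{thm:D}}
The following group is a variant of Peyre's group of the same order
\cite{Peyre}, and it uses the same type of trivector. We have chosen the
relations so that the verification reduces to a fact about three conics.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\widetilde V$ have basis $x_i,y_i$, for $i\in\ZZ/3$. Let $\widetilde S$
be spanned by the nine elements
\[x_i\wedge x_{i+1},\qquad x_i\wedge(y_i+y_{i+1}),\qquad
(x_i+x_{i+1})\wedge y_i.\]
Together with the six elements $x_i\wedge y_i$ and $y_i\wedge y_{i+1}$, they
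form a basis of $\Lambda^2\widetilde V$. So Construction~\ref{cons:group}
gives a group $G$ of order $p^{12}$, which is the group in the statement. By
Lemma~\ref{lem:circle}(1), $M_2(G)=0$.

Let $A$ and $A'$ be the subspaces of $V$ spanned by the $x_i$ and by the $y_i$
respectively. Then $S=\Lambda^2A\oplus P$, with $P\subseteq A\wedge A'$. We
claim:
\begin{itemize}
\item[$(*)$] for $0\neq a\in A$, the space $\{b\in A':a\wedge b\in P\}$ has
dimension at most one; and likewise with the roles of $A$ and $A'$ exchanged.
\end{itemize}
To see this, identify both $A$ and $A'$ with the linear forms in
$t_1,t_2,t_3$, by $x_i,y_i\mapsto t_i$. The multiplication map
$a\wedge b\mapsto ab$ carries $P$ onto the three-dimensional space $Q$ spanned
by the quadrics $t_i(t_i+t_{i+1})$.

These quadrics have no common zero in $\mathbb{P}^2(\bar\FF_p)$. Indeed, at a
common zero, $t_{i+1}=0$ implies $t_i=0$, so no coordinate vanishes. Then
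$t_{i+1}=-t_i$ for all $i$, which gives $2t_1=0$, a contradiction. If $(*)$
failed, then $Q$ would have a basis $\ell\ell_1,\ell\ell_2,q$ with $\ell$
linear. A point with $\ell=q=0$ would then be a common zero. This proves
$(*)$.

Next we show that $v\wedge s\in\Lambda^3A$ whenever $v\neq0$ and
$s\in S\cap\Lambda^2V_v$. Write $v=a+b$, with $a\in A$ and $b\in A'$.

Suppose first that $b\neq0$, and let $a'+b'\in V_v$. Looking at the component
in $\Lambda^2A'$, we get $b\wedge b'=0$. After subtracting a multiple of $v$,
we may assume that $b'=0$, and then $a'\wedge b\in P$. By $(*)$, we conclude
that $\dim V_v\leq2$, so $v\wedge s=0$.

Suppose now that $b=0$. By $(*)$, either $V_v=A$, in which case there is
nothing to prove, or $V_v=A\oplus\langle b'\rangle$ with
$0\neq a\wedge b'\in P$. In the second case, $s=s_0+a'\wedge b'$ with
$s_0\in\Lambda^2A$ and $a'\wedge b'\in P$. By $(*)$ again, $a'$ is a multiple
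of $a$. So $v\wedge s=a\wedge s_0\in\Lambda^3A$.

The form $\theta=y_1^*\wedge x_2^*\wedge x_3^*$ vanishes on $\Lambda^3A$. By
Lemma~\ref{lem:circle}(2), it defines a homomorphism $M_3(G)\to\FF_p$. To see
that this is nonzero, consider
\[w=y_1\wedge x_2\wedge x_3+x_1\wedge y_2\wedge x_3+x_1\wedge x_2\wedge y_3.\]
Its contractions with $y_1^*$ and $x_1^*$ are $x_2\wedge x_3$ and
\[x_2\wedge y_3-x_3\wedge y_2=x_2\wedge(y_2+y_3)-(x_2+x_3)\wedge y_2.\]
Both lie in $\widetilde S$. So do the other contractions, since $w$ and
$\widetilde S$ are invariant under cyclic permutation of the indices. As
$\theta(w)=1$, Lemma~\ref{lem:lift} shows that $M_3(G)\neq0$.

The assertions about $\K$-theory now follow from
Theorem~\ref{thm:classical}(1) and Theorem~\ref{thm:C}.
\end{proof}

\begin{remark}
For this group, $M_2(G^r)=0$ by the K\"unneth formula, and $M_3(G)^r$ is a
retract of $M_3(G^r)$ by functoriality. Thus $|\K_2^c|/|\HC_1|$ is unbounded
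among $p$-groups with trivial $\SK_1$.
\end{remark}

\subsection{Classes in all degrees; proof of Theorem~\ref{thm:F}}
To leave the range of Theorem~\ref{thm:A}, we detect classes by maps of
cyclotomic spectra. Such maps can be tensored together.

\begin{construction}\label{cons:Gm}
Let $D$ be an integer which is not a square modulo $p$, and let
$m\in\{2,3\}$. Let $\widetilde V$ have basis $x_i,y_i$ for $1\leq i\leq m$.
Let $\widetilde S$ be the direct summand spanned by
\[x_i\wedge x_j+D\,y_i\wedge y_j,\qquad x_i\wedge y_j+y_i\wedge x_j
\qquad(i<j).\]
These are the coefficients of $1$ and $\sqrt D$ in $z_i\wedge z_j$, where
$z_i=x_i+\sqrt D\,y_i$. We write $G_m$ for the group of
Construction~\ref{cons:group}, and $\theta_m=x_1^*\wedge\dots\wedge x_m^*$.
\end{construction}

\begin{lemma}\label{lem:Gm}
\leavevmode
\begin{enumerate}
\item[(1)] If $g\in G_m$ and $f(g)\neq0$, then $f(Z(g))=\langle f(g)\rangle$.
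\item[(2)] There is a class $\xi_m\in\pi_m\Sigma^\infty_+BG_m$ of $p$-power
order on which $f^*\theta_m$ is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\FF_{p^2}$ we have $V=J\oplus\bar J$ and
$S=\Lambda^2J\oplus\Lambda^2\bar J$, where $J$ is spanned by the $z_i$. A
nonzero $\FF_p$-rational element of $S$ has the form $s=s_1+\bar s_1$ with
$0\neq s_1\in\Lambda^2J$. The component of $s\wedge s$ in
$\Lambda^2J\otimes\Lambda^2\bar J$ is $2s_1\otimes\bar s_1\neq0$. So $S$
contains no nonzero element of the form $v\wedge v'$, which is (1).

Let $w$ be the coefficient of $1$ in $z_1\wedge\dots\wedge z_m$. It satisfies
the hypothesis of Lemma~\ref{lem:lift}, and $\theta_m(w)=1$. The resulting
class in $H_m(G_m)$ lifts to the reduced stable homotopy of $BG_m$, because
$m\leq2p-3$. The reduced stable homotopy groups of $BG_m$ are finite
$p$-groups, which gives (2).
\end{proof}

\begin{proposition}\label{prop:cyc}
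The map $(\Sigma^\infty_+BG_m)^\triv\to(\Sigma^m\FF_p)^\triv$ defined by
$f^*\theta_m$ extends to a map of cyclotomic spectra
$\Sigma^\infty_+LBG_m\to(\Sigma^m\FF_p)^\triv$.
\end{proposition}

\begin{proof}
We work in the $\infty$-category of spaces $Y$ with a circle action and an
equivariant map $Y\to Y^{hC_p}$. Its colimits are computed on underlying
spaces \cite[Prop.~II.1.5]{NS}, and $\Sigma^\infty_+$ takes it to cyclotomic
spectra. A union of components of $LBH$ is a subobject whenever the
corresponding subset of $H$ is closed under $p$th powers. The component of the
identity is $BH$ with the trivial structure.

Write $G=G_m$. Let $L_U\subseteq LBG$ be the union of the components of the
elements of $U$. Let $g$ run over representatives of the remaining conjugacy
classes, and let $L_g\subseteq LBZ(g)$ be the union of the components of $1$
and $g$. This is a subobject, since $g^p=1$. Consider the diagram
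\[\xymatrix{
L_U\ar[d]&\coprod_gBZ(g)\ar[l]\ar[r]\ar[d]&\coprod_gL_g\ar[d]\\
BV&\coprod_gB\langle f(g)\rangle\ar[l]\ar[r]&\coprod_g\ast.}\]
The bottom row and the middle column have the trivial structure. The left
vertical map exists because $f$ carries $L_U$ into the identity component of
$LBV$. The middle one exists by Lemma~\ref{lem:Gm}(1). The right square
commutes because the point is a final object.

The pushout of the top row is $LBG$, as one sees on underlying spaces. The
pushout of the bottom row is a space $Y$ with the trivial structure, obtained
from $BV$ by attaching cones on the $B\langle f(g)\rangle$. Since $m\geq2$,
the form $\theta_m$ restricts to zero on every line, so it extends to a class
in $H^m(Y;\FF_p)$. The composite
$\Sigma^\infty_+LBG\to(\Sigma^\infty_+Y)^\triv\to(\Sigma^m\FF_p)^\triv$ is the
required extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
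Write $n+1=m_1+\dots+m_r$ with each $m_i\in\{2,3\}$, and let
$G=\prod_iG_{m_i}$. The functors $\THH$ and $(-)^\triv$ are symmetric
monoidal. Tensoring the maps of Lemma~\ref{lem:Gm}(2) and
Proposition~\ref{prop:cyc}, and multiplying in $\FF_p$, we obtain maps of
cyclotomic spectra
\[(\Sigma^{n+1}\Sph)^\triv\xrightarrow{\xi}\THH(\Sph[G])\xrightarrow{\Theta}
(\Sigma^{n+1}\FF_p)^\triv.\]
Here $p^a\xi=0$ for some $a$, and $\Theta\xi$ is induced by a generator of
$\pi_0\FF_p$. For any connective ring spectrum $A$, tensoring with $\THH(A)$
and using (T3) gives natural maps
\[\TC_{-1}(A)\xrightarrow{\xi}\TC_n(A[G])\xrightarrow{\Theta}
\pi_{-1}(\TC(A)\otimes\FF_p)=\TC_{-1}(A)/p.\]
Their composite is a unit times the projection.

By Theorem~\ref{thm:square}, $\TC_{-1}(\Sph_R)=R_F$. Let $\partial$ be the
generator $1$ of $\TC_{-1}(\Sph_{\ZZ_p})$, and let $\eta$ be the image of
$\xi(\partial)$ in $\TC_n(\ZZ_p[G])=\K_n(\ZZ_p[G];\ZZ_p)$.

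By (T3), $\partial$ maps to a generator of $\TC_{-1}(\FF_p)=\ZZ_p$. So
$\Theta$ detects the image of $\eta$ in
$\TC_n(\FF_p[G])=\K_n(\FF_p[G];\ZZ_p)$. On the other hand, if
$[k:\FF_p]=p^a$, then the image of $\partial$ in $R_F$ is divisible by $p^a$.
Hence $\xi(\partial)$ dies in $\TC_n(\Sph_R[G])$, and $\eta$ dies in
$\K_n(R[G];\ZZ_p)$.

The image of $\eta$ in $\K_n(\FF_p[G])_{(p)}$ is therefore nonzero and dies
over $k$. By Theorem~\ref{thm:E}, $C_{n+1}(G)\neq0$, and so
$M_{n+1}(G)\neq0$.
\end{proof}

\end{document}
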